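\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HP}{\mathbb H}
\newcommand{\CH}{\overline{\mathbb H}}
\newcommand{\AL}{AL^m_p}
\newcommand{\AW}{AW^m_p}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Wc}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}

\title{Analytic Sobolev functions on closed subsets\\ of the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
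We solve Whitney's extension problem for analytic functions whose $m$th derivative lies in the Hardy space $H^p$, $1<p<\infty$. For an arbitrary subset of the closed half-plane we characterize the traces by a sharp maximal function, and we construct a linear extension operator whose norm is bounded in terms of $m$ and $p$ only. Such operators also exist for the Hardy--Sobolev algebras of the half-plane and of the disc.
\end{abstract}

\tableofcontents

\section{Introduction.}

This paper concerns Whitney's extension problem for Sobolev functions of one variable which are required, in addition, to be analytic. Let $\HP$ be the open upper half-plane, and let $H^p$ be its Hardy space. For $m\ge1$ and $1<p<\infty$ we denote by $\AL$ the space of functions $F$ analytic in $\HP$ with $F^{(m)}\in H^p$, and we put
\[
\|F\|_{\AL}=\|F^{(m)}\|_{p}.
\]
Such functions are continuous on $\CH$, and their boundary values form the analytic part of the homogeneous Sobolev space $L^m_p(\R)$. The Hardy--Sobolev algebra $\AW$ consists of the functions with $F,F',\dots,F^{(m)}\in H^p$, normed by $\sum_{k\le m}\|F^{(k)}\|_p$. The algebra $\AW(\D)$ of the unit disc is defined in the same way.

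If $X$ is one of these spaces and $E$ is a subset of the closed domain, then $X|_E$ is the space of restrictions to $E$, with
\[
\|f\|_{X|_E}=\inf\{\|F\|_X: F\in X,\ F|_E=f\}.
\]

\begin{problem}\label{PR}
Let $E\subset\CH$ be arbitrary. Which functions $f:E\to\C$ belong to $\AL|_E$, and what is the order of magnitude of $\|f\|_{\AL|_E}$? Can an almost optimal extension be chosen linearly in $f$?
\end{problem}

Without analyticity, and for $E\subset\R$, Shvartsman \cite{Sh1,Sh2} answered these questions in terms of divided differences on sets of at most $m+1$ points. Conditions of that kind cannot settle Problem \ref{PR}: already for $E=\R$ they do not distinguish $F$ from $\overline F$. The problem combines Whitney's with the interpolation problem of Nevanlinna and Pick, and all points of $E$ interact.

Our criterion uses the Poisson kernel. For $z\in\HP$ and a function $u$ on $\R$ let
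\[
P_z(s)=\frac{\im z}{\pi|s-z|^2},\qquad P_z[u]=\int_\R u(s)P_z(s)\,ds .
\]
Let $\mathcal H^q$ be the class of analytic functions $H$ with $(w+i)^{-2/q}H(w)\in H^q$. This is the Hardy class of the disc, transplanted to $\HP$.

\begin{definition}\label{DEF}
Fix $q\in(1,\infty)$. For $f:E\to\C$, a finite set $S\subset E$ and $z\in\HP$ put
\[
\lambda(f;S,z)=\inf\left\{P_z\big[|F^{(m)}|^q\big]^{1/q}:\ F^{(m)}\in\mathcal H^q,\ F|_S=f|_S\right\}.
\]
The sharp maximal function of $f$ is
\[
f^\sharp(x)=\sup\{\lambda(f;S,x+iy):\ y>0,\ S\subset E\text{ finite}\},\qquad x\in\R .
\]
\end{definition}

\begin{theorem}\label{CRIT}
Let $m\ge1$, $1<q<p<\infty$ and $E\subset\CH$. A function $f:E\to\C$ belongs to $\AL|_E$ if and only if $f^\sharp\in L_p(\R)$. Moreover,
\[
\|f\|_{\AL|_E}\sim\|f^\sharp\|_{p}
\]
with constants depending only on $m$, $p$ and $q$.
\end{theorem}

For $q=2$ the quantity $\lambda^2$ is an explicit quadratic form in the divided differences of $f$. Let $S=\{\zeta_0,\dots,\zeta_n\}$, $n\ge m$, and let $v_j=\Delta^mf[\zeta_j,\dots,\zeta_{j+m}]$, $0\le j\le n-m$. Let $\mu_j$ be the Hermite--Genocchi measure of the nodes $\zeta_j,\dots,\zeta_{j+m}$ (see Section 2). Then
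\begin{equation}\label{PICK}
\lambda(f;S,z)^2=\langle\Gamma^{-1}v,v\rangle,\qquad
\Gamma_{jk}=\iint\frac{i\,(w-\bar z)(\bar\xi-z)}{2\im z\,(w-\bar\xi)}\,d\mu_j(w)\,d\mu_k(\xi).
\end{equation}
(If $S$ meets $\R$, then $\Gamma$ is the limit of the matrices for $S+it$ as $t\downarrow0$.) Thus for $p>2$ the trace space is described by Pick-type matrices.

Our second main result answers the last question of Problem \ref{PR}.

\begin{theorem}\label{LIN}
Let $m\ge1$, $1<p<\infty$ and $E\subset\CH$. There is a linear operator $T_E:\AL|_E\to\AL$ such that
\[
(T_Ef)|_E=f\qquad\text{and}\qquad \|T_Ef\|_{\AL}\le C(m,p)\,\|f\|_{\AL|_E}.
\]
Given $1<p_0\le p_1<\infty$, one operator serves all $p\in[p_0,p_1]$, with a constant $C(m,p_0,p_1)$.
\end{theorem}

For finite $E\subset\HP$ the operator is given by the geometrically convergent series \eqref{T}. So for every $p\in(1,\infty)$ the trace norm is equivalent to the $L_p$-norm of an explicit linear expression in $f$.

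\begin{theorem}\label{ALG}
Let $m\ge1$ and $1<p<\infty$. Linear extension operators of norm at most $C(m,p)$ exist for $\AW$ and every $E\subset\CH$, and for $\AW(\D)$ and every $E\subset\overline\D$. In particular, in both algebras the ideal of functions vanishing on any given set is complemented.
\end{theorem}

In contrast with \cite{Sh1}, the constant for the disc cannot be made independent of $p$, and no bound independent of $E$ holds for $p=1$ or $p=\infty$. See the remarks in Section 6.

\smallskip
We now discuss earlier work. The real-variable problem goes back to Whitney \cite{W}. For $L^m_p(\R^n)$, $p>n$, linear extension operators were constructed by Fefferman, Israel and Luli \cite{FIL}. Yang, Yuan and Zhao \cite{YYZ} recently treated $L^2_p(\R^2)$, $1<p<2$. They also showed that in their setting no choice of operators is uniformly bounded for two different exponents.

For analytic functions two cases are classical. If $m=0$, the Riesz projection twisted by a Blaschke product gives a linear extension. If $p=2$, one uses an orthogonal projection. For other smooth classes the theory has concentrated on \emph{free interpolation}, that is, on the special sets where analyticity imposes no extra condition on the trace. Dyn'kin \cite{D} described these sets for H\"older classes and for functions with derivatives in $H^p$; see also Bruna \cite{B} and Bruna and Tugores \cite{BT}. Closed ideals of such algebras were described by Korenblum \cite{K} and Shirokov \cite{Shi}. For finite sets, Szehr and Zarouf \cite{SZ} express interpolation norms through dual extremal problems. To our knowledge, neither a trace criterion of the above kind nor a linear extension operator was known for general $E$ when $m\ge1$ and $p\ne2$.

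\smallskip
Here is the plan of the proof. It suffices to treat finite $E\subset\HP$ with uniform constants. A function vanishing on $E$ is small near $E$. Being analytic, it is then small on a larger set, and smoothness propagates this further. In Section 3.1 we run this process to its fixed point. The result is a Lipschitz function $d$ on $\R$, which replaces the distance to $E$.

From $d$ we build a Whitney operator $W$, which glues local interpolation polynomials, and an analytic function $\Phi$ with zero set $E$ and $|\Phi|\lesssim d^m$ on $\R$. The key fact is that $W$ almost annihilates $\Phi H^p$. Hence $f$ has an analytic interpolant $G$, linear in $f$, for which $(G-WG)/\Phi$ is analytic in the \emph{lower} half-plane. This two-sided analyticity forces $G$ to be smooth (Section 4). In Section 5 we repeat the estimates with Poisson weights and apply the Fefferman--Stein inequality.

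Several ingredients are borrowed. Outer functions whose modulus is a power of a distance come from Carleson \cite{C}. The smallness of a smooth multiple of an inner function near the sublevel sets of that inner function is a familiar principle; see \cite{Shi,Dk}. The gluing of interpolation polynomials is Whitney's. The auxiliary lattice of zeros in Section 6 adapts the device by which \cite{Sh1} passes from $L^m_p(\R)$ to $W^m_p(\R)$.

\section{Divided differences and Hardy spaces: main properties.}

The letters $C,c$ denote positive constants depending only on $m$ and the exponents involved. They stay bounded above and below when the exponents range over compact subsets of $(1,\infty)$. We write $\alpha\sim\beta$ if $c\alpha\le\beta\le C\alpha$. Our construction has a large parameter $\tau$. \emph{The constants $C,c$ do not depend on $\tau$}; those which do are written $C_\tau$. Constants $C_E,c_E$ may depend on $E$ and are used only qualitatively.

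By $D(z,t)$ we denote an open disc, and by $\Mc$ the Hardy--Littlewood maximal operator. For $H$ analytic in $\HP$ we set $H^*(s)=\sup_{y>0}|H(s+iy)|$. We use the following standard facts; for Hardy spaces see \cite{G}.

\smallskip
$(\bigstar1)$ For nodes $z_0,\dots,z_k$, possibly repeated, $\Delta^kF[z_0,\dots,z_k]=\int F^{(k)}d\mu$. Here the Hermite--Genocchi measure $\mu$ is the image, under $t\mapsto\sum t_jz_j$, of the uniform measure of mass $1/k!$ on the simplex $\{t_j\ge0,\ \sum t_j=1\}$. If $L$ is the polynomial of degree less than $m$ interpolating $F$ at $z_1,\dots,z_m$, then
\[
F(z)-L(z)=\Delta^mF[z,z_1,\dots,z_m]\prod_{j=1}^m(z-z_j).
\]

$(\bigstar2)$ We have $P_{x+iy}[|u|]\le\Mc u(x)$. Hence $\|\Mc[H^*]\|_p\le C\|H\|_p$ for $H\in H^p$. If $(z+i)^{-n}H\in H^p$ for some $n$ and $H|_\R\in L_p$, then $H\in H^p$ (Smirnov). If $H\in H^p$ and $H|_\R\in W^m_p(\R)$, then $H\in\AW$.

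\smallskip
$(\bigstar3)$ The Riesz projection $\Pi:L_p(\R)\to H^p$ is bounded. Its kernel is the Hardy space $H^p_-$ of the lower half-plane. The same theorem for the disc gives, for $h\in H^q$, $r\in H^q_-$ and $z\in\HP$,
\[
\|h-h(z)\|_z+\|r-P_z[r]\|_z\le C\|h+r\|_z,\qquad\text{where } \|u\|_z=P_z[|u|^q]^{1/q}.
\]

$(\bigstar4)$ (Fefferman--Stein \cite{FS}, dyadic form.) If $u\in L_p(\R)$, then $\|u\|_p\le C\|\Mc^\#u\|_p$. Here $\Mc^\#u(x)$ is the supremum of $\inf_a|Q|^{-1}\int_Q|u-a|$ over dyadic intervals $Q\ni x$.

\smallskip
$(\bigstar5)$ Let $u\in C^{k+1}(\R)$ be supported in $[-1,1]$. Its Cauchy integral $\frac1{2\pi i}\int\frac{u(s)\,ds}{s-z}$ is $C^k$ on each closed half-plane, with norm at most $C(k)\|u\|_{C^{k+1}}$. Its jump across $\R$ is $u$.

\smallskip
$(\bigstar6)$ If $F\in\AL$, then $|F^{(m)}(z)|\le C(\im z)^{-1/p}\|F\|_{\AL}$. So $F^{(m-1)}$ is H\"older continuous on $\CH$, and $F(z)=O(|z+i|^m)$. The H\"older continuity holds locally when $F^{(m)}\in\mathcal H^q$. A family with bounded seminorms, and with bounded values at $m$ bounded and uniformly separated points, is precompact for locally uniform convergence on $\CH$. The seminorm is lower semicontinuous for this convergence.

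\smallskip
$(\bigstar7)$ Any Hermite data at $n$ nodes in $\CH$, counted with multiplicity, have a unique interpolant $P(z)/(z+i)^n$ with $P$ a polynomial of degree less than $n$. We call it the \emph{rational interpolant}. It belongs to every $\AL$ and depends continuously on the data and on the distinct nodes.

\smallskip
For $H$ analytic in $\HP$, $x\in\R$ and $t>0$ we set
\[
\Nc(H;x,t)=\frac1t\int_{x-3t}^{x+3t}\ \sup_{0<y\le t}|H(s+iy)|\,ds .
\]

\begin{lemma}\label{DD}
Let $F\in\AL$, and let $Z$ be a system of $m+1$ nodes in $\CH\cap\overline{D(x,t)}$, not all equal. Then
\[
|\Delta^mF[Z]|\le C\,\frac t{\diam Z}\,\Nc(F^{(m)};x,t).
\]
\end{lemma}

\begin{proof}
Join two points of the half-disc as follows: move from each of them along a line of slope $1$ up to height $t$, and connect the endpoints horizontally. Integrating $F^{(m)}$ along this path shows that the oscillation of $F^{(m-1)}$ on the half-disc is at most $Ct\,\Nc(F^{(m)};x,t)$.

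Let $a,b\in Z$ satisfy $|a-b|=\diam Z$. Then $(b-a)\Delta^mF[Z]$ is the difference of two divided differences of order $m-1$. By $(\bigstar1)$, each is an average of $F^{(m-1)}/(m-1)!$ over the half-disc.
\end{proof}

\section{The extension construction: auxiliary results.}

In this section and in Section 4.1, $E$ is a finite subset of $\HP$ with $\#E>m$, and $\tau\ge10$.

\subsection{The effective distance.}

Let $u_0(x)$ be the distance from $x\in\R$ to the $m$th nearest point of $E$. For a continuous function $u$ on $\R$ with $\inf u>0$ we define
\[
\Theta_u(z)=\sum_{\zeta\in E}\frac{\im z\,\im\zeta}{|z-\bar\zeta|^2}+P_z\Big[\log^+\frac{\im z}{u}\Big],\qquad z\in\HP .
\]
This function is continuous, and it tends to zero uniformly as $\im z\to0$. It measures how small an analytic function must be at $z$ if it vanishes on $E$ and is controlled by $u^m$ on $\R$. We use the convention $\dist(x,\emptyset)=\infty$.

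\begin{lemma}\label{GAUGE}
There is a $1$-Lipschitz function $d$ on $\R$ with $d(x)\ge c_E(1+|x|)$ such that
\begin{equation}\label{FIX}
d(x)=\min\{u_0(x),\dist(x,\Omega)\},\qquad\text{where }\ \Omega=\{z\in\HP:\Theta_d(z)>\tau\}.
\end{equation}
\end{lemma}

\begin{proof}
We first find a barrier. Let
\[
\rho(x)=\frac{(1+|x|)^2}{4(M+|x|)},
\]
where $M\ge1$ is large depending on $E$. Then $(1+|x|)/(4M)\le\rho(x)\le(1+|x|)/4$ and $\rho\le u_0$. We claim that
\begin{equation}\label{BAR}
\Theta_\rho(z)\le10\qquad\text{for }x\in\R,\ z\in\HP\cap D(x,\rho(x)).
\end{equation}
For such $z$ we have $|z+i|\ge(1+|x|)/3$. So the sum in $\Theta_\rho(z)$ is at most $C_E\,\rho(x)(1+|x|)^{-2}\le C_E/M\le1$.

Since $\rho$ increases with $|x|$ and $\rho(x)(1+|x|)^{-2}$ decreases,
\[
\log^+\frac{\im z}{\rho(s)}\le\log^+\frac{\rho(x)}{\rho(s)}\le2\log^+\frac{3|z+i|}{|s+i|}.
\]
The real and imaginary parts of $\log(s+i)$ have equal variance with respect to $P_z$, and the imaginary part lies in $(0,\pi)$. Hence the Poisson integral of the right-hand side is at most $2\log3+2\pi<9$. This proves \eqref{BAR}.

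Now put $\Omega_k=\{\Theta_{u_k}>\tau\}$ and $u_{k+1}=\min\{u_0,\dist(\cdot,\Omega_k)\}$. The map $u\mapsto\Theta_u$ reverses order. By induction and \eqref{BAR}, we get $u_k\ge u_{k+1}\ge\rho$. All $u_k$ are $1$-Lipschitz. Let $d=\lim u_k$. By monotone convergence, $\Omega$ is the increasing union of the $\Omega_k$, and \eqref{FIX} follows.
\end{proof}

Let $\Wc$ be the family of maximal dyadic intervals $J$ with $100|J|\le\inf_Jd$. They partition $\R$, and $100|J|\le d\le202|J|$ on $J$. Let $x_J$ be the centre of $J$, and put
\[
d_J=d(x_J),\qquad D_J=D(x_J,d_J/2),\qquad J^*=[x_J-d_J/10,\ x_J+d_J/10].
\]
We call $K\in\Wc$ a \emph{neighbour} of $J$ if the concentric interval $2K$ meets $J^*$. Since $d$ is $1$-Lipschitz, a neighbour satisfies $0.89\le d_K/d_J\le1.12$ and $|x_K-x_J|\le0.12\,d_J$. Thus $J$ has at most $C$ neighbours, and for each of them
\begin{equation}\label{NB}
D(x_J,0.3\,d_J)\subset D_K\subset D(x_J,d_J),\qquad J\subset D(x_K,d_K/4).
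\end{equation}
We fix a smooth partition of unity $\{\chi_J\}$ with $\chi_J\ge0$ supported in $2J$ and $|\chi_J^{(k)}|\le C(k)d_J^{-k}$.

\subsection{The function $\Phi$.}

Since $d\le u_0$, the number $n_J=\#(E\cap D_J)$ is at most $m-1$. Define the polynomials $\omega_J$ and the weight $\omega$ by
\[
\omega_J(z)=d_J^{\,m-n_J}\prod_{\zeta\in E\cap D_J}(z-\zeta),\qquad
\omega=\exp\sum_{J\in\Wc}\chi_J\log|\omega_J|\quad\text{on }\R .
\]
If $K$ is a neighbour of $J$, then by \eqref{NB} the factors with $\zeta\in D(x_J,0.3\,d_J)$ cancel in $\omega_K/\omega_J$. So $|\omega_K/\omega_J|\sim1$ on $D(x_J,0.2\,d_J)$. Therefore $\sigma_J=\log(\omega/|\omega_J|)$ satisfies
\begin{equation}\label{SIG}
|\sigma_J^{(k)}|\le C(m,k)\,d_J^{-k}\quad\text{on }J^*,\qquad k\ge0 .
\end{equation}
In particular,
\begin{equation}\label{OM}
\omega\sim|\omega_J|\ \text{ on }J^*,\qquad \omega\le Cd^m\ \text{ on }\R .
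\end{equation}

Let $B=\prod_{\zeta\in E}\frac{z-\zeta}{z-\bar\zeta}$, let $O$ be an outer function with $\log|O(z)|=P_z[\log\omega]$, and put
\[
\Phi=BO .
\]
The weight $\omega$ is smooth and positive, and $n_J=0$ when $|x_J|$ is large. Hence $\log\omega(s)-m\log|s+i|$ is bounded, and
\begin{equation}\label{GROW}
c_E|z+i|^m\le|O(z)|\le C_E|z+i|^m,\qquad z\in\CH .
\end{equation}

The next two lemmas use the two sides of \eqref{FIX}. The function $\Phi$ is regular away from $\Omega$ and small on $\Omega$.

\begin{lemma}\label{REG}
Let $J\in\Wc$ and $\Psi_J=\Phi/\omega_J$. On $U_J=\CH\cap\overline{D(x_J,d_J/20)}$ we have
\[
|\Psi_J|\ge1/C_\tau,\qquad|\Psi_J^{(k)}|\le C_\tau d_J^{-k}\quad(0\le k\le m+1).
\]
\end{lemma}

\begin{proof}
After translating and dilating we may assume that $x_J=0$ and $d_J=1$. By \eqref{FIX}, $i/2\notin\Omega$, so
\begin{equation}\label{MASS}
\sum_{\zeta\in E}\frac{\im\zeta}{1+|\zeta|^2}+\int_\R\frac{\log^+(1/d(s))}{1+s^2}\,ds\le C\tau .
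\end{equation}
We claim that
\begin{equation}\label{SINT}
\int_\R\frac{|\sigma_J(s)|}{1+s^2}\,ds\le C\tau .
\end{equation}
Indeed,
\[
|\sigma_J|\le\big|\log|\omega_J|\big|+m|\log d|+\sum_K\chi_K\big|\log(|\omega_K|/d^m)\big| .
\]
The first term contributes at most $C$. The second contributes at most $C\tau$, by \eqref{MASS} and $d(s)\le1+|s|$.

On $2K$ the ratio $|\omega_K|/d^m$ is comparable to a product of fewer than $m$ factors $|s-\zeta|/d_K\le1$. So the $K$th summand has integral at most $C|K|$. Also, $1+s^2$ varies by a bounded factor on $2K$, because $99|K|\le d(s)\le1+|s|$ there. Thus the third term contributes at most $C$, and \eqref{SINT} follows.

Since $P_z[\log|\cdot-\zeta|]=\log|z-\bar\zeta|$, we have
\[
\log|\Psi_J(z)|=P_z[\sigma_J]+\sum_{\zeta\in E\setminus D_J}\log\Big|\frac{z-\zeta}{z-\bar\zeta}\Big|.
\]
Differentiation gives
\[
\frac{\Psi_J'(z)}{\Psi_J(z)}=\frac1{\pi i}\int_\R\frac{\sigma_J(s)\,ds}{(s-z)^2}+\sum_{\zeta\in E\setminus D_J}\frac{2i\im\zeta}{(z-\zeta)(z-\bar\zeta)} .
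\]
We show that the right-hand side has $C^m(U_J)$-norm at most $C\tau$. For the sum this follows from \eqref{MASS}, since $|z-\bar\zeta|\ge|z-\zeta|\ge c(1+|\zeta|)$. In the integral we split $\sigma_J$ by a smooth cutoff which is supported in $J^*$ and equals $1$ on $[-0.07,0.07]$. The near part is controlled by \eqref{SIG} and $(\bigstar5)$, and the far part by \eqref{SINT}.

Finally, $|\Psi_J(0)|\sim1$ by \eqref{OM}, and the lemma follows by integration.
\end{proof}

\begin{lemma}\label{SMALL}
Let $w\in\overline\Omega$ and $v=\im w$. Then $v>0$ and $|\Phi|\le Ce^{-\tau/3}v^m$ on $D(w,v/2)$.
\end{lemma}

\begin{proof}
The properties of $\Theta_d$ noted above give $v>0$ and $\Theta_d(w)\ge\tau$. Let $z\in D(w,v/2)$. Then
\[
\log|B(z)|\le-\sum_{\zeta\in E}\frac{2\im z\,\im\zeta}{|z-\bar\zeta|^2}\le-\frac13\sum_{\zeta\in E}\frac{v\im\zeta}{|w-\bar\zeta|^2}.
\]
By \eqref{FIX} we have $d(s)\le|s-w|$, so \eqref{OM} gives
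\[
\log\omega(s)\le C+m\log v+m\log\frac{|s-w|}v-m\log^+\frac v{d(s)} .
\]
We integrate against $P_z$. The third term gives $m\log(|z-\bar w|/v)\le m\log3$. In the fourth we use Harnack's inequality $P_z\ge P_w/3$. Altogether,
\[
\log|\Phi(z)|\le C+m\log v-\Theta_d(w)/3. \qedhere
\]
\end{proof}

\subsection{The Whitney operator.}

To each $J\in\Wc$ we attach a system $Z_J$ of $m$ nodes. By \eqref{FIX} there are two cases.
\begin{itemize}
\item[(a)] If $d_J=u_0(x_J)$, then $Z_J$ consists of $m$ points of $E\cap\overline{D(x_J,d_J)}$, including all points of $E\cap D_J$.
\item[(b)] Otherwise we choose $w_J\in\overline\Omega$ with $|w_J-x_J|=d_J$. Then $Z_J$ consists of $E\cap D_J$ and the point $w_J$ repeated $m-n_J$ times.
\end{itemize}
In both cases exactly $m-n_J\ge1$ nodes lie in the annulus $d_J/2\le|z-x_J|\le d_J$.

For $F$ analytic in $\HP$, let $L_JF$ be the polynomial of degree less than $m$ interpolating $F$ at $Z_J$. We write $\Nc_J(H)=\Nc(H;x_J,2d_J)$ and $\ve=e^{-\tau/3}$.

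\begin{lemma}\label{LOC}
Let $J\in\Wc$, $F\in\AL$ and $h\in H^p$. Then
\begin{align}
|F-L_JF|&\le C\,|\omega_J|\,\Nc_J(F^{(m)})&&\text{on }\CH\cap D(x_J,d_J/4),\label{L1}\\
|L_J(\Phi h)|&\le C\ve\,|\omega_J|\,\Nc_J(h)&&\text{on }D(x_J,d_J).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
If $|z-x_J|<d_J/4$, then $\diam(\{z\}\cup Z_J)\ge d_J/4$ and $\prod_{\zeta\in Z_J}|z-\zeta|\le C|\omega_J(z)|$. So \eqref{L1} follows from $(\bigstar1)$ and Lemma \ref{DD}.

In case (a), $L_J(\Phi h)=0$. In case (b), $L_J(\Phi h)/\omega_J$ is the Taylor polynomial of $\Phi h/\omega_J$ at $w=w_J$, of degree $m-n_J-1$.

Let $v=\im w\le d_J$. On $D(w,v/4)$ we have $|\omega_J|\ge c\,d_J^m$. The mean value inequality gives, on the same disc,
\[
|h|\le\frac C{v^2}\iint_{D(w,v/2)}|h|\le C\,\frac{d_J}v\,\Nc_J(h).
\]
By Lemma \ref{SMALL}, therefore, $|\Phi h/\omega_J|\le C\ve(v/d_J)^{m-1}\Nc_J(h)$ there. By Cauchy's estimates, the Taylor polynomial exceeds this bound on $D(w,2d_J)$ by a factor of at most $C(d_J/v)^{m-1}$. This proves \eqref{L2}.
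\end{proof}

We define three linear operators whose values are functions on $\R$:
\[
WF=\sum_{J\in\Wc}\chi_J\,L_JF,\qquad RF=\frac{F-WF}\Phi,\qquad Vh=\frac{W(\Phi h)}\Phi .
\]
They satisfy
\begin{equation}\label{ID}
R(F-\Phi h)=RF-h+Vh .
\end{equation}
Put $\Nc H=\sum_J\Nc_J(H)\mathbf 1_{2J}$. By Lemma \ref{LOC} and \eqref{OM},
\begin{equation}\label{PT}
|RF|\le C\,\Nc F^{(m)},\qquad|Vh|\le C\ve\,\Nc h .
\end{equation}
Clearly,
\begin{equation}\label{NM}
\Nc_J(H)\le C\,\Mc[H^*](x)\qquad\text{for }|x-x_J|\le d_J .
\end{equation}
The intervals $2J$ have bounded overlap, so $(\bigstar2)$ yields
\begin{equation}\label{LP}
\|RF\|_p\le C\|F\|_{\AL},\qquad\|Vh\|_p\le C\ve\|h\|_p .
\end{equation}

\section{The linear extension operator: proofs.}

\subsection{Finite subsets of the open half-plane.}

Fix $1<p_0\le p_1<\infty$. By \eqref{LP} and $(\bigstar3)$, for all sufficiently large $\tau$, depending only on $m,p_0,p_1$, we have
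\begin{equation}\label{CONTR}
\|\Pi Vh\|_p\le\tfrac12\|h\|_p\qquad\text{for }h\in H^p,\ p\in[p_0,p_1].
\end{equation}
We fix such a $\tau$. Given $f:E\to\C$, let $F_0$ be its rational interpolant, and define
\begin{equation}\label{T}
G=T_Ef=F_0-\Phi\sum_{k=0}^\infty(\Pi V)^k\,\Pi RF_0 .
\end{equation}
The series converges in $H^p$ for every $p\in[p_0,p_1]$. The function $G$ is analytic in $\HP$, linear in $f$, and equal to $f$ on $E$. By \eqref{ID}, $\Pi RG=0$. In other words,
\begin{equation}\label{RMINUS}
r:=RG\in H^p_-\qquad\text{for every }p\in[p_0,p_1].
\end{equation}

\begin{lemma}\label{COMP}
Let $p\in[p_0,p_1]$, and let $F\in\AL$ satisfy $F|_E=f$. Then $G=F-\Phi h$ with $h\in H^p$, and
\begin{equation}\label{EQ}
h+r=RF+Vh,\qquad\|h\|_p+\|r\|_p\le C\|F\|_{\AL}.
\end{equation}
\end{lemma}

\begin{proof}
The function $F_1=F-F_0$ vanishes on $E$. By $(\bigstar6)$ and \eqref{GROW}, $F_1/\Phi$ is bounded and analytic in $\HP$. Applying $(\bigstar1)$ and Lemma \ref{DD} with $m$ fixed nodes from $E$, we get
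\[
|F_1(x)|\le C_E(1+|x|)^m\,\Mc[(F_1^{(m)})^*](x).
\]
Hence $F_1/\Phi\in H^p$ by $(\bigstar2)$, and so $h=(F-G)/\Phi\in H^p$.

The identity in \eqref{EQ} is \eqref{ID}. Applying $\Pi$ to it gives $h=\Pi RF+\Pi Vh$. The estimate now follows from \eqref{CONTR} and \eqref{LP}.
\end{proof}

We next show that $G$ is smooth up to the boundary. For an interval $Q$ with centre $x_Q$ we write $z_Q=x_Q+i|Q|$.

\begin{lemma}\label{SMOOTH}
We have $G\in C^m(\CH)$. If $F$ and $h$ are as in Lemma \ref{COMP}, then for every $J\in\Wc$
\[
\sup_J|G^{(m)}|\le C_\tau\big(\Lambda_J+P_{z_J}[|r|]\big),\qquad
\Lambda_J=\max_K\big(\Nc_K(F^{(m)})+\Nc_K(h)\big),
\]
where $K$ runs over the neighbours of $J$.
\end{lemma}

\begin{proof}
Again we may assume that $x_J=0$ and $d_J=1$. Let $I=[-1/20,1/20]$, and put
\[
a=\frac{G-L_JG}\Phi\quad\text{on }U_J,\qquad b=\frac{WG-L_JG}\Phi\quad\text{on }I .
\]
Then $a-r=b$ almost everywhere on $I$.

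We first estimate $b$. For a neighbour $K$ of $J$ let
\[
Y_K=L_KG-L_JG=(L_KF-F)+(F-L_JF)-L_K(\Phi h)+L_J(\Phi h).
\]
By Lemma \ref{LOC} and \eqref{NB}, this polynomial is bounded by $C\Lambda_J$ on $J$, and therefore on the unit disc. It vanishes on $E\cap D_J\cap D_K$. By the maximum principle, dividing it by the corresponding factors of $\omega_J$ increases the bound by at most $2^m$.

By \eqref{NB}, the other zeros of $\omega_J$ lie outside $D(0,0.3)$. Thus $Y_K/\omega_J$ is analytic and bounded by $C\Lambda_J$ on $D(0,0.2)$. Since $b=\Psi_J^{-1}\sum_K\chi_KY_K/\omega_J$, Lemma \ref{REG} gives
\begin{equation}\label{BB}
\|b\|_{C^{m+1}(I)}\le C_\tau\Lambda_J .
\end{equation}

Next, the function
\[
a+h=\frac{F-L_JF+L_J(\Phi h)}{\omega_J\Psi_J}
\]
is continuous on $U_J$ and analytic inside. By Lemmas \ref{REG} and \ref{LOC} it is bounded by $C_\tau\Lambda_J$. Moreover, $\iint_{U_J}|h|\le C\Nc_J(h)$, and $r(\bar z)=P_z[r]$ by \eqref{RMINUS}. Consequently,
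\begin{equation}\label{AREA}
\iint_{U_J}\big(|a(z)|+|r(\bar z)|\big)\le C_\tau\big(\Lambda_J+P_{z_J}[|r|]\big).
\end{equation}

Let $\eta$ be a smooth cutoff supported in $I$ and equal to $1$ on $[-1/30,1/30]$. Let $\mathcal C$ be the Cauchy integral of $\eta b$. By $(\bigstar5)$ and \eqref{BB}, its $C^m$-norm on each closed half-plane is at most $C_\tau\Lambda_J$.

On $D(0,1/30)$ consider the function equal to $a-\mathcal C$ above the axis and to $r-\mathcal C$ below it. Its boundary values from the two sides are attained in $L_1$, and they coincide. By Morera's theorem it is analytic in the whole disc.

Cauchy's estimates and \eqref{AREA} now bound the $C^m$-norm of $a$ on $\CH\cap D(0,1/60)$ by the right-hand side of \eqref{AREA}, with a larger $C_\tau$. This set is a neighbourhood of $J$ in $\CH$. It remains to apply Lemma \ref{REG} to $G^{(m)}=(\omega_J\Psi_Ja)^{(m)}$.
\end{proof}

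\begin{proof}[Proof of Theorem \ref{LIN} for finite $E\subset\HP$ with $\#E>m$]
Let $F\in\AL$ be any extension of $f$. By Lemma \ref{SMOOTH} and \eqref{NM},
\[
|G^{(m)}|\le C_\tau\big(\Mc[(F^{(m)})^*]+\Mc[h^*]+\Mc r\big)\quad\text{on }\R .
\]
So \eqref{EQ} gives $\|G^{(m)}\|_{L_p(\R)}\le C_\tau\|F\|_{\AL}$.

We must still check that $G^{(m)}\in H^p$. The function $(z+i)^{-m-1}G$ lies in $H^p$, by $(\bigstar6)$, \eqref{GROW} and Lemma \ref{COMP}. Its boundary function lies in $W^m_p(\R)$, because $G^{(k)}(x)=O(|x+i|^{m-k})$ for $k<m$. By $(\bigstar2)$ it belongs to $\AW$. Leibniz's rule then gives $(z+i)^{-m-1}G^{(m)}\in H^p$, and $(\bigstar2)$ yields $G^{(m)}\in H^p$.

Taking the infimum over $F$ finishes the proof, since $\tau$ depends only on $m,p_0,p_1$.
\end{proof}

\subsection{Arbitrary sets.}

If $\#E\le m$, we use the Lagrange polynomial, whose seminorm is zero.

Let $S\subset\CH$ be finite with $\#S>m$, and let $f:S\to\C$. Define $f_t$ on $S+it$ by $f_t(\zeta+it)=f(\zeta)$. An extension $F$ of $f$ becomes an extension of $f_t$ after we add the rational interpolant of $f_t-F|_{S+it}$, and this correction tends to zero as $t\downarrow0$. Hence
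\[
\limsup_{t\downarrow0}\|f_t\|_{\AL|_{S+it}}\le\|f\|_{\AL|_S}.
\]
Let $T_Sf$ be the limit of $T_{S+it}f_t$ along a fixed ultrafilter converging to $t=0$. By $(\bigstar6)$ the limit exists locally uniformly on $\CH$, and it has all the required properties.

For infinite $E$, fix an ultrafilter on the family of finite subsets of $E$ which contains every family $\{S:S\supset S_0\}$. Put $T_Ef=\lim_ST_S(f|_S)$. For $f\in\AL|_E$, $p\in[p_0,p_1]$, the limit exists by $(\bigstar6)$. It is linear in $f$, equals $f$ on $E$, and obeys the same bound. Theorem \ref{LIN} is proved.\hfill$\Box$

\section{The extension criterion in terms of sharp maximal functions.}

In this section we prove Theorem \ref{CRIT}. We begin with two remarks on Definition \ref{DEF}.

First, the infimum defining $\lambda$ does not change if we require $F\in AL^m_q$. To see this, multiply $F^{(m)}(w)$ by $(in/(w+in))^2$ and integrate $m$ times, keeping the derivatives of order less than $m$ at $i$. As $n\to\infty$, the resulting functions converge to $F$ on $S$, and their $m$th derivatives converge in $\|\cdot\|_z$. The values on $S$ are then corrected by $(\bigstar7)$.

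Second, $\lambda$ is continuous in $z$ by Harnack's inequality, so $f^\sharp$ is measurable.

\medskip
\emph{(Necessity.)} Let $F\in\AL$ extend $f$. By H\"older's inequality $F^{(m)}\in\mathcal H^q$. So $f^\sharp\le\Mc[|F^{(m)}|^q]^{1/q}$. Since $q<p$, we get $\|f^\sharp\|_p\le C\|F\|_{\AL}$.

\medskip
\emph{(Sufficiency.)} We may assume that $\#E>m$.

\smallskip
{\sc Case 1.} \emph{$E$ is a finite subset of $\HP$.}

We use Section 4.1 with $[p_0,p_1]=[q,p]$. We take $\tau$ so large, depending only on $m,p,q$, that the two absorptions below are valid. Let $G=T_Ef$ and $r=RG$. Let $g$ be the function equal on each $J\in\Wc$ to the mean of $|r|$ over $J$. Then $g\in L_p(\R)$.

Let $Q$ be a dyadic interval containing a member of $\Wc$, so that $Q$ is a union of members of $\Wc$. Let $z=z_Q$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{DZ}
d(s)\le C|s-\bar z|,\qquad s\in\R .
\end{equation}
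In particular, $P_z$ varies by a bounded factor on each member of $\Wc$. Hence
\begin{equation}\label{PG}
P_z[|r|]\le CP_z[g]\le C\Mc g(x),\qquad x\in Q .
\end{equation}

Let $\kappa(w)=(|Q|/\pi)^{1/q}(w-\bar z)^{-2/q}$. This function is bounded and analytic in $\HP$, and $|\kappa|^q=P_z$ on $\R$. Let $s\in2K$, and let $w$ lie in the rectangle used to define $\Nc_K$. Then $|w-s|\le Cd(s)$, so $|\kappa(s)|\le C|\kappa(w)|$ by \eqref{DZ}. Therefore $|\kappa|\,\Nc H\le C\,\Nc(\kappa H)$. By \eqref{NM} and $(\bigstar2)$,
\begin{equation}\label{WN}
\|\Nc H\|_z\le C\|H\|_z,\qquad H\in H^q .
\end{equation}

Now let $F\in AL^m_q$ be any extension of $f$. Write $G=F-\Phi h$ with $h\in H^q$, as in Lemma \ref{COMP}. Note that $h$ depends on $F$, while $G$ and $r$ do not. By \eqref{EQ}, \eqref{PT} and \eqref{WN},
\[
\|h+r\|_z\le C\|F^{(m)}\|_z+C\ve\|h\|_z .
\]
Since $h(z)=P_z[h+r]-P_z[r]$, property $(\bigstar3)$ gives $\|h\|_z\le P_z[|r|]+C\|h+r\|_z$. For small $\ve$ we absorb the term $C\ve\|h\|_z$. Using $(\bigstar3)$ once more, we obtain
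\begin{align}
\|h\|_z&\le C\|F^{(m)}\|_z+2P_z[|r|],\label{HZ}\\
\|r-P_z[r]\|_z&\le C\|F^{(m)}\|_z+C\ve P_z[|r|].\label{RZ}
\end{align}

For $x\in Q$ we have $P_z\sim P_{x+i|Q|}$, and so
\begin{equation}\label{INF}
\inf_F\|F^{(m)}\|_z\le Cf^\sharp(x).
\end{equation}
Combining \eqref{RZ}, \eqref{INF} and \eqref{PG}, we find that for $x\in Q$
\[
\frac1{|Q|}\int_Q\big|g-|P_z[r]|\big|\le\frac1{|Q|}\int_Q\big|r-P_z[r]\big|\le Cf^\sharp(x)+C\ve\Mc g(x).
\]
On every other dyadic interval $g$ is constant. Thus $\Mc^\#g\le Cf^\sharp+C\ve\Mc g$ on $\R$. By $(\bigstar4)$ and a second absorption,
\begin{equation}\label{GP}
\|g\|_p\le C\|f^\sharp\|_p .
\end{equation}

Finally, take $Q=J\in\Wc$. For each neighbour $K$ of $J$ we have $\int_{2K}P_{z_J}\ge c$. So \eqref{WN} gives $\Lambda_J\le C(\|F^{(m)}\|_{z_J}+\|h\|_{z_J})$. We insert this and \eqref{HZ} into Lemma \ref{SMOOTH} and take the infimum over $F$. By \eqref{INF} and \eqref{PG},
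\[
|G^{(m)}|\le C_\tau(f^\sharp+\Mc g)\quad\text{on }J .
\]
With \eqref{GP}, this proves $\|G\|_{\AL}\le C(m,p,q)\|f^\sharp\|_p$.

\smallskip
{\sc Case 2.} \emph{$E$ is a finite subset of $\CH$.}

Define $f_t$ on $E+it$, $0<t<1$, as in Section 4.2. We claim that
\begin{equation}\label{USC}
\limsup_{t\downarrow0}f_t^\sharp(x)\le f^\sharp(x),\qquad x\in\R\setminus E .
\end{equation}
The correction by rational interpolants used there gives
\[
\limsup_{t\downarrow0}\lambda(f_t;E+it,x+iy)\le\lambda(f;E,x+iy)
\]
for each $y>0$. By Harnack's inequality, this holds uniformly for $y$ in compact subsets of $(0,\infty)$.

For the remaining $y$, we use the rational interpolant which equals $f_t$ on $E+it$ and has a zero of order $m+1$ at $x$. Its $m$th derivative is bounded on $\R$, uniformly in $t$, by a continuous function vanishing at $x$ and at infinity. So $\lambda(f_t;E+it,x+iy)\to0$, uniformly in $t$, as $y\to0$ and as $y\to\infty$. This proves \eqref{USC}.

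The rational interpolants of $f_t$ alone have $m$th derivatives $O((1+|s|)^{-1})$, uniformly in $t$. Hence the functions $f_t^\sharp$ have a common majorant in $L_p$. By Fatou's lemma, $\limsup\|f_t^\sharp\|_p\le\|f^\sharp\|_p$. We apply Case 1 to $f_t$ and pass to the limit by $(\bigstar6)$.

\smallskip
{\sc Case 3.} \emph{$E$ is arbitrary.}

For finite $S\subset E$ with $\#S>m$, consider the set of all $F\in\AL$ with $F|_S=f|_S$ and $\|F\|_{\AL}\le C\|f^\sharp\|_p$. It is nonempty by Case 2 and compact by $(\bigstar6)$. These sets have the finite intersection property, so they have a common element. Theorem \ref{CRIT} is proved.\hfill$\Box$

\medskip
It remains to verify \eqref{PICK}. With the norm $\|\cdot\|_z$, $q=2$, the space $\mathcal H^2$ has the reproducing kernel
\[
\frac1{1-\varphi(w)\overline{\varphi(\xi)}}=\frac{i\,(w-\bar z)(\bar\xi-z)}{2\im z\,(w-\bar\xi)},\qquad\varphi(w)=\frac{w-z}{w-\bar z}.
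\]
Up to a polynomial of degree less than $m$, the condition $F|_S=f|_S$ means that $\Delta^mF[\zeta_j,\dots,\zeta_{j+m}]=v_j$ for all $j$. These are independent bounded functionals of $F^{(m)}$. By $(\bigstar6)$ they depend norm-continuously on the nodes, and by $(\bigstar1)$ their Gram matrix is $\Gamma$. Thus \eqref{PICK} is the usual formula for the solution of least norm.

\section{Extension operators for the Hardy--Sobolev algebras.}

We now prove Theorem \ref{ALG}. The limit argument of Section 4.2 applies to both algebras, so it suffices to treat finite $E$ with a uniform bound.

\medskip
\emph{(The half-plane.)} Let $\theta(z)=e^{iz}-a$, where $|a|=1/2$. The zeros of $\theta$ form an arithmetic progression $Z$ with step $2\pi$ on the line $\im z=\log2$. We choose $a$ so that $Z\cap E=\emptyset$.

Multiplication by $\theta$ maps $\AW$ boundedly into $\{G\in\AL:G|_Z=0\}$. We show that it has a bounded inverse.

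Let $G$ belong to the latter space. We apply $(\bigstar1)$ and Lemma \ref{DD} with the $m$ points of $Z$ nearest to $x$, and get $|G(x)|\le C\Mc[(G^{(m)})^*](x)$. By $(\bigstar2)$ and $(\bigstar6)$, $G\in H^p$ and $\|G\|_p\le C\|G\|_{\AL}$. The inequality for intermediate derivatives then gives $\|G\|_{W^m_p(\R)}\le C\|G\|_{\AL}$.

The function $\theta/(1-\bar ae^{iz})$ is a Blaschke product with simple zeros $Z$, so $G/\theta\in H^p$. On $\R$ the function $1/\theta$ is smooth and periodic. By $(\bigstar2)$,
\[
\|G/\theta\|_{\AW}\le C\|G\|_{\AL}.
\]

Given $f$ on $E$, let $\tilde f=\theta f$ on $E$ and $\tilde f=0$ on $Z$. Then $f\mapsto\theta^{-1}T_{E\cup Z}\tilde f$ is the required operator.

\medskip
\emph{(The disc.)} After composing with an automorphism close to the identity, we may assume that $0\notin E$. The operator
\[
\mathcal UF(z)=\frac{F(e^{iz})}{z+i}
\]
is bounded from $\AW(\D)$ to $\AW$, because $p>1$. In the other direction, put
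\[
\mathcal VG(e^{iz})=\frac1{\beta(e^{iz})}\sum_{k\in\mathbb Z}\frac{G(z+2\pi k)}{z+i+2\pi k},\qquad
\beta(e^{iz})=\sum_{k\in\mathbb Z}\frac1{(z+i+2\pi k)^2}.
\]
Here $\beta(\zeta)=-e\zeta/(e-\zeta)^2$, whose only zero is a simple zero at the origin.

The Sobolev embedding on horizontal lines gives $\sum_k|G(z+2\pi k)|^p\le C\|G\|^p_{\AW}$. By H\"older's inequality, the first series converges uniformly on each vertical half-strip and tends to zero as $\im z\to\infty$. So it is an analytic function of $e^{iz}$, continuous on $\overline\D$ and vanishing at the origin. H\"older's inequality also bounds the Sobolev norm of its boundary function by $C\|G\|_{\AW}$. Thus $\mathcal V$ is bounded from $\AW$ to $\AW(\D)$.

Let $\widetilde E=\{z\in\CH:e^{iz}\in E\}$. If $G=\mathcal UF$ on $\widetilde E$, then $\mathcal VG=F$ on $E$. We therefore extend $f(e^{iz})/(z+i)$ from $\widetilde E$ by the operator for $\AW$, and then apply $\mathcal V$.

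In either algebra, if $T$ is the extension operator, then $F\mapsto F-T(F|_E)$ is a bounded projection onto the ideal of functions vanishing on $E$. Theorem \ref{ALG} is proved.\hfill$\Box$

\bigskip
\emph{Further remarks and comments.}

\smallskip
(1) Let $1\le p\le\infty$, and suppose that every finite subset of $\D$ admits a linear extension operator for $\AW(\D)$ of norm at most $M$. Take the roots of $\zeta^n=t^n$ and let $t\downarrow0$. Along a subsequence we obtain an operator
\[
F\mapsto\sum_{j<n}\widehat F(j)\,G_j,\qquad G_j(\zeta)=\zeta^j+O(\zeta^n),
\]
of norm at most $M$. Its average over rotations is the Taylor partial sum. So the partial sums are bounded by $C(m)M$ on the Hardy space of the disc. This is false for $p=1$ and $p=\infty$, and it forces $M\to\infty$ as $p$ approaches either endpoint.

\smallskip
(2) For $p\le2$, Theorem \ref{CRIT} requires $q<2$. It then localizes the trace problem but does not reduce it to matrix inversion, and the explicit answer is the one given by \eqref{T}. We do not know whether a criterion as simple as \eqref{PICK} exists for $p<2$. We also leave open the case of fractional smoothness.

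\end{document}
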